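\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\len}{length}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

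\title{A quadratic bound for the number of weighted blow-ups\\
computing the minimal log discrepancy\\ on a smooth variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $A$ be a smooth variety of dimension $N\geq 3$ in characteristic zero.
We prove that the minimal log discrepancy of an arbitrary $\bR$-ideal at a closed point of $A$
is computed by a prime divisor obtained by at most $N^2$ weighted blow-ups.
If the minimal log discrepancy is non-negative, every divisor computing it has this property.
Ishii conjectured the bound $N-1$ and proved it for general ideals on $3$-folds.
Determinantal examples show that $\sqrt N$ weighted blow-ups can be necessary.
\end{abstract}

\section{Introduction}

In this paper $k$ is an algebraically closed field of characteristic zero,
$A$ is a smooth variety of dimension $N$ over $k$, and $0\in A$ is a closed point with maximal ideal $\fm$.
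An $\bR$-ideal is a finite formal product $\fa=\prod_i\fa_i^{c_i}$ of non-zero ideal sheaves
with positive real exponents.

The minimal log discrepancy $\mld(0;A,\fa)$ is an infimum over all prime divisors centered at $0$,
and such divisors can be arbitrarily complicated.
We ask how complicated a divisor attaining the infimum can be,
as measured by the number of weighted blow-ups needed to reach it.
For surfaces the answer is known in every characteristic.

\begin{thm}[\cite{Kaw17}, \cite{Ish21}]
If $N=2$, then $\mld(0;A,\fa)$ is computed by the exceptional divisor of a weighted blow-up.
\end{thm}

This fails for $N=3$ (see \cite[Example 3.3]{Ish}), and Ishii proposed the following replacement.

\begin{conj}[{\cite[Conjectures 1.3 and 1.4]{Ish}}]\label{conj}
Let $N\geq3$.
\begin{enumerate}
\item[(i)] Given a prime divisor $E$ centered at $0$, one can find a prime divisor $F$ centered at $0$,
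obtained by at most $N-1$ weighted blow-ups, such that $a(F;A,\fa)\leq a(E;A,\fa)$
whenever $a(E;A,\fa)\geq0$.
\item[(ii)] For any $\fa$, some divisor computing $\mld(0;A,\fa)$ is obtained by at most $N-1$ weighted blow-ups.
\end{enumerate}
\end{conj}

The closest earlier result is the main theorem of the same paper, valid in every characteristic.

\begin{thm}[{\cite[Theorem 1.8 and Corollary 1.9]{Ish}}]\label{ishii}
For $N=3$, both parts of Conjecture \ref{conj} hold for $\bR$-ideals that are ``general''
in the sense defined there.
\end{thm}

Generality is a condition on the orders of the weak transforms of $\fa$ along certain curves.
For $N\geq4$ we know of no bound in the literature that depends on $N$ alone.
The related conjecture of Musta\c{t}\u{a} and Nakamura \cite{MN},
proved for smooth $3$-folds by Kawakita \cite{Kaw23},
concerns ordinary blow-ups. The bound in that conjecture must depend on the exponents of $\fa$,
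already for $N=2$.

Our main result holds in every dimension and needs no generality assumption.

\begin{thm}\label{main}
Let $N\geq3$, and let $\fa$ be an $\bR$-ideal with $\mld(0;A,\fa)\geq0$.
Then every prime divisor $E$ over $A$ centered at $0$ is obtained by at most
$$N^2-N+2+\bigl\lfloor\log_2\max\{1,\,a(E;A,\fa)\}\bigr\rfloor$$
weighted blow-ups.
\end{thm}

It gives the following forms of the two parts of Conjecture \ref{conj}.

\begin{cor}\label{uniform}
Let $N\geq3$. Given a prime divisor $E$ centered at $0$, there is a prime divisor $F$ centered at $0$,
obtained by at most $N^2$ weighted blow-ups, such that
$$a(F;A,\fa)\leq a(E;A,\fa)$$
for all $\bR$-ideals $\fa$ with $\mld(0;A,\fa)\geq0$.
\end{cor}

\begin{cor}\label{compute}
Let $N\geq3$. For any $\bR$-ideal $\fa$, some divisor computing $\mld(0;A,\fa)$ is obtained by at most $N^2$
weighted blow-ups. If $\mld(0;A,\fa)\geq0$, this is true of every divisor computing it.
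\end{cor}

We also show that the bound has to grow with the dimension.

\begin{thm}\label{lower}
Let $N=n^2$ with $n\geq2$. There is an $\bR$-ideal $\fa$ on $\bA^N$ such that $\mld(0;\bA^N,\fa)$
is computed by exactly one prime divisor, and this divisor is not obtained by fewer than $n$ weighted blow-ups.
\end{thm}

These results do not settle Conjecture \ref{conj}. Our bound is $N^2$ rather than $N-1$,
Corollary \ref{uniform} is restricted to log canonical pairs,
and the proof needs characteristic zero.
For general ideals on $3$-folds, Theorem \ref{ishii} remains sharper.

The idea of the proof is to expand general coordinates in Newton--Puiseux fashion along $E$.
Each term of the expansion that matters costs one weighted blow-up.
At most $N-1$ of these blow-ups increase the dimension of the center of $E$.
Each of the others at least doubles the number of Galois conjugates of the expansion
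in a fiber of a linear projection $\bA^N\to\bA^r$.
After a small perturbation of $\fa$, every conjugate gives a local minimum of the normalized log discrepancy,
and a vanishing theorem allows at most $\binom Nr$ such minima.
This count is modeled on Helmke's bound $\binom Nr$ for the multiplicity of an $r$-dimensional log canonical center
\cite{Hel}, and on the proof of the Koll\'ar--Shokurov connectedness theorem \cite[Theorem 5.48]{KM}.

Section 2 fixes notation. Section 3 defines sequences of weighted blow-ups and proves two lemmas on multiplier ideals.
Section 4 constructs the sequence attached to a divisor. The results above are proved in Section 5.

\section{Preliminaries}

By a \emph{smooth germ} we mean the spectrum of the local ring of a smooth $k$-variety at a point,
not necessarily closed. Let $X$ be a smooth variety or a smooth germ.

\begin{defn}
For a prime divisor $D$ over $X$, let $v_D$ be its valuation and $k_D$ its coefficient in the relative canonical divisor.
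A \emph{divisorial valuation} is a multiple $u=cv_D$ with $c>0$. We put
$$a(u;X)=c(k_D+1),\qquad a(u;X,\fa)=a(u;X)-\sum_ic_iu(\fa_i),$$
and write $a(D;X,\fa)$ when $c=1$.
The \emph{minimal log discrepancy} $\mld(0;A,\fa)$ is the infimum of $a(D;A,\fa)$ over all $D$ centered at $0$.
It is either $-\infty$ or a non-negative minimum.
A divisor centered at $0$ \emph{computes} it if it attains the minimum or, in the case $-\infty$,
has negative log discrepancy.
\end{defn}

The ordinary blow-up of $0$ has log discrepancy at most $N$, so $\mld(0;A,\fa)\leq N$.

\begin{rem}\label{val}
We use two standard facts.
\begin{enumerate}
\item[(1)] A non-trivial valuation of a function field of transcendence degree $d$ over $k$
has residue field of transcendence degree at most $d-1$, with equality exactly when it is divisorial
(cf.\ \cite[Lemma 2.45]{KM}).
Extensions of a divisorial valuation to finite field extensions are divisorial,
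and so are its non-trivial restrictions to subfields containing $k$.
\item[(2)] Let $X'\to X$ be a dominant morphism of smooth varieties or germs with $[k(X'):k(X)]<\infty$.
Let $u$ be a divisorial valuation with center on $X'$, and $J$ the Jacobian determinant at that center. Then
\begin{equation}\label{jac}
a(u|_{k(X)};X)=a(u;X')+u(J).
\end{equation}
Indeed, ramification is tame, so a generator of the logarithmic top forms at $u|_{k(X)}$
pulls back to such a generator at $u$.
\end{enumerate}
\end{rem}

Let $f:Y\to X$ be a projective log resolution of an $\bR$-ideal $\fc$, and let $C$ be the effective $\bR$-divisor
defined by $\fc\cO_Y$. The \emph{multiplier ideal} is $\cJ(X,\fc)=f_*\cO_Y(\lceil K_{Y/X}-C\rceil)$.

\begin{thm}[Local vanishing, {\cite[Section 9.4]{Laz}}]\label{van}
We have $R^1f_*\cO_Y(\lceil K_{Y/X}-C\rceil)=0$.
\end{thm}

The statement for germs follows by localization.
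Real exponents can be increased slightly to rational ones without changing the round-up.

\section{Weighted blow-ups and multiplier ideals}

Let $E$ be a prime divisor over $A$ centered at $0$, and put $L=k(A)$.
Fix an extension $v$ of $v_E$ to an algebraic closure $\overline L$.
If $R\subset\overline L$ is a regular local ring dominated by $v$,
we regard its strict henselization $R^{\sh}$ as a subring of the valuation ring of $v$.
Let $V$ be the strict henselization of the valuation ring of $E$. The values of $v$ on $V$ are integers.
For a vector $y=(y_i)$ we write $v(y)=\min_iv(y_i)$, and similarly for other valuations.

\begin{defn}\label{wbu}
Let $R\subset V$ be a strictly henselian regular local ring dominated by $V$.
Take a regular system of parameters (RSP) $z_1,\dots,z_d$ and positive integers $w_1,\dots,w_d$ with no common factor.
The associated \emph{weighted blow-up} is $\Proj\bigoplus_l\mathcal I_l\to\Spec R$,
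where $\mathcal I_l$ is generated by the monomials in the $z_i$ of weight at least $l$.
If the center $P$ of $v$ on it is a regular point, we put $R'=\cO_P^{\sh}\subset V$
and call $R\to R'$ a \emph{weighted blow-up along $E$}.

We say that $E$ is \emph{obtained by $M$ weighted blow-ups} if there is a chain
$$\cO_{A,0}^{\sh}=R_0\to R_1\to\dots\to R_M$$
of weighted blow-ups along $E$ with $\dim R_M=1$. Then $R_M=V$, and the last exceptional divisor corresponds to $E$.
\end{defn}

\begin{rem}
This is the iteration of \cite[Definition 3.1]{Ish}.
There the RSP is taken in the completed local ring after extending the residue field to its algebraic closure,
that is, in the completion of $\cO_P^{\sh}$.
A weighted blow-up depends on the RSP only modulo a high power of the maximal ideal,
so completion makes no difference.
\end{rem}

The first lemma describes what remains of log canonicity on a general linear subspace.

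\begin{lem}\label{bertini}
Let $A=\bA^N$, and let $\fa$ be an $\bR$-ideal whose factors are trivial away from $0$, with $\mld(0;A,\fa)\geq0$.
Let $x_1,\dots,x_N$ be general linear coordinates.
If $\Lambda$ is defined by any $r$ of them, $1\leq r\leq N-1$, and $\fn$ is the ideal of $0$ in $\Lambda$, then
$$\fn^{r+1}\subset\cJ(\Lambda,\fa|_\Lambda\cdot\fn^{\eta})\qquad\text{for all }0<\eta<1.$$
In particular this multiplier ideal has colength at most $\binom Nr$.
\end{lem}

\begin{proof}
Take a log resolution $A'\to A$ of $\fa\fm$ that is an isomorphism away from $0$, and write $\fm\cO_{A'}=\cO_{A'}(-Z)$.
The pull-back of the divisor of $x_i$ is $H_i+Z$, where $H_i$ is a general member of a free linear system.
So the $H_i$ and the exceptional divisors together have simple normal crossings.
The intersection $\Lambda'$ of the relevant $r$ divisors $H_i$ is a log resolution of $\fa|_\Lambda\cdot\fn$,
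and adjunction gives $K_{\Lambda'/\Lambda}=(K_{A'/A}-rZ)|_{\Lambda'}$.
If $D\subset A'$ is exceptional and $D'$ is a component of $D\cap\Lambda'$, then
$$a(D';\Lambda,\fa|_\Lambda\cdot\fn^\eta)=a(D;A,\fa)-(r+\eta)v_D(\fm)>-(r+1)v_{D'}(\fn).$$
This proves the inclusion. The colength of $\fn^{r+1}$ in $N-r$ variables is $\binom Nr$.
\end{proof}

The second lemma counts local minima of the normalized log discrepancy in a degenerating family.
Let $O$ be the local ring of a prime divisor on a smooth variety, with uniformizer $\pi$. For $n\geq1$ put
$$S=O[y_1,\dots,y_n]_{(\pi,y)},\qquad X=\Spec S,\qquad X_0=(\pi=0).$$
Let $\fc$ be an $\bR$-ideal on $X$ whose factors have finite colength.
Let $f:Y\to X$ be a projective log resolution of $\fc$ and $X_0$ that is an isomorphism away from the closed point.
Write
$$f^*X_0=G+\sum_jm_jD_j,\qquad a_j=a(D_j;X,\fc),$$
where $G$ is the proper transform of $X_0$ and the $D_j$ are the exceptional prime divisors.

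\begin{defn}
A non-empty set $W$ of indices is a \emph{well} if there is $\theta\in\bR$ such that,
with $D_W=\bigcup_{j\in W}D_j$:
\begin{enumerate}
\item[(1)] $a_j/m_j=\theta$ for all $j\in W$;
\item[(2)] $a_j/m_j>\theta$ for all $j\notin W$ such that $D_j$ meets $D_W$;
\item[(3)] $G$ does not meet $D_W$.
\end{enumerate}
\end{defn}

\begin{lem}\label{wells}
A family of pairwise disjoint wells has at most
$\len\bigl(\cO_{X_0}/\cJ(X_0,\fc|_{X_0})\bigr)$ members.
\end{lem}

The proof combines the adjoint ideal sequence of Ein and Lazarsfeld (cf.\ \cite[Sections 9.3 and 9.5]{Laz})
with the description of jumps of multiplier ideals used in \cite{Bud}.

\begin{proof}
For $0\leq c\leq1$ put
$$M_c=\sum_j\lceil a_j-1-cm_j\rceil D_j,\qquad I_c=f_*\cO_Y(M_c).$$
As $M_c$ is exceptional, $I_c$ is an ideal of finite colength in $S$.
Let $C$ be the divisor of $\fc\cO_Y$. For $c<1$ we have $M_c=\lceil K_{Y/X}-C-cf^*X_0\rceil$,
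so $R^1f_*\cO_Y(M_c)=0$ by Theorem \ref{van}.

For $c=1$ we have $M_1-G=M_0-f^*X_0$, and $M_1|_G=\lceil K_{G/X_0}-C|_G\rceil$ by adjunction.
Push forward the sequence
$$0\to\cO_Y(M_0-f^*X_0)\to\cO_Y(M_1)\to\cO_G(M_1|_G)\to0$$
and apply Theorem \ref{van} to the outer terms. We get $R^1f_*\cO_Y(M_1)=0$ and an exact sequence
$$0\to\pi I_0\to I_1\to\cJ(X_0,\fc|_{X_0})\to0.$$
Hence $\len(S/I_1)=\len(S/I_0)+\len(\cO_{X_0}/\cJ(X_0,\fc|_{X_0}))$, that is,
\begin{equation}\label{total}
\len(I_0/I_1)=\len\bigl(\cO_{X_0}/\cJ(X_0,\fc|_{X_0})\bigr).
\end{equation}

For $0<c\leq1$, let $M_c^-$ be the divisor $M_{c'}$ for $c'$ slightly smaller than $c$. Then
$$M_c^-=\sum_j\lfloor a_j-cm_j\rfloor D_j=M_c+Z_c,$$
where $Z_c$ is the reduced sum of the $D_j$ with $a_j-cm_j\in\bZ$.
Only finitely many $Z_c$ are non-zero, and the vanishing of $R^1f_*\cO_Y(M_c)$ gives
\begin{equation}\label{jumps}
\len(I_0/I_1)=\sum_{0<c\leq1}\len H^0\bigl(Z_c,\cO_{Z_c}(M_c^-)\bigr).
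\end{equation}

Let $W$ be a well, and write its value as $\theta=c+l$ with $0<c\leq1$ and $l\in\bZ$. Then $D_W\subset Z_c$.
The coefficient of $D_j$ in $\operatorname{div}(\pi^{-l})+M_c^-$ is $\lfloor a_j-\theta m_j\rfloor$.
It is zero for $j\in W$. For any other $D_j$ meeting $D_W$ it is non-negative, and it is positive if $D_j\subset Z_c$.
Since $G$ does not meet $D_W$, the function $\pi^{-l}$ is a section of $\cO_Y(M_c^-)$ near $D_W$.
It is non-zero on each component of $D_W$ and vanishes on the adjacent components of $Z_c$.
Extending by zero, we obtain a global section of $\cO_{Z_c}(M_c^-)$ with support $D_W$.

For disjoint wells with the same $c$, these supports have no common component.
As $Z_c$ is reduced, the submodules generated by the sections form a direct sum.
So each well contributes at least $1$ to (\ref{jumps}), and (\ref{total}) finishes the proof.
\end{proof}

\section{Puiseux Systems and Puiseux Blow-Ups}

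In this section $A=\bA^N$, with coordinates $x_1,\dots,x_N$ which we allow ourselves to permute.
We keep the notation $E,v,V$ of Section 3.
Put $L_r=k(x_1,\dots,x_r)$, and let $\overline L_r$ be its algebraic closure in $\overline L$.

\begin{defn}
Let $1\leq r\leq N$ and $y=(x_{r+1},\dots,x_N)$. A \emph{Puiseux system of rank $r$} consists of
\begin{enumerate}
\item[(1)] a strictly henselian discrete valuation ring $O$, dominated by $V$ and containing $k[x_1,\dots,x_r]$,
whose fraction field $K$ is algebraic over $L_r$;
\item[(2)] a uniformizer $\tau$ of $O$, an integer $m\geq0$ and a vector $p\in O^{N-r}$ such that
$v(y-p)>s:=m\,v(\tau)$.
\end{enumerate}
The \emph{ring} of the system is
$$R=\bigl(O[z]_{(\tau,z)}\bigr)^{\sh},\qquad z=(y-p)/\tau^m.$$
It is regular of dimension $N-r+1$. For $r=N$ there are no $y$ and $p$, and $R=O$.
\end{defn}

The ring $\cO_{A,0}^{\sh}$ comes from the system of rank $1$ with
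$O=k[x_1]_{(x_1)}^{\sh}$, $\tau=x_1$, $m=0$ and $p=0$.
The next lemma continues from any system.
As with the squeezed blow-ups of \cite{Ish}, all weights but one are equal,
and they are chosen so that the center of $E$ stays regular (cf.\ \cite[Lemma 5.1]{Ish}).

\begin{lem}\label{step}
Let $R$ be the ring of a Puiseux system $(O,\tau,m,p)$ of rank $r<N$. Then the maximum
$$s'=\max_{q\in O^{N-r}}v(y-q)$$
exists. After a permutation of $x_{r+1},\dots,x_N$, there is a weighted blow-up $R\to R'$ along $E$,
where $R'$ is the ring of a Puiseux system $(O',\tau',m',p')$ of rank $r'\geq r$, with the following properties.
\begin{enumerate}
\item[(i)] $\tau=(\tau')^e$ for an integer $e\geq1$, and $m'v(\tau')=s'\geq s+v(\tau')$.
\item[(ii)] If $r'=r$, then $e\geq2$, the fraction field of $O'$ is $K'=K(\tau')$, and
$v(\sigma p'-p')=s'$ for every non-trivial $\sigma\in\Gal(K'/K)$.
\end{enumerate}
\end{lem}

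\begin{proof}
If the integers $v(y-q)$ were unbounded, $K$ would be dense in $K(y)\supset L$.
The residue field of $E$ would then be contained in that of $O$, which has transcendence degree at most $r-1<N-1$.
This is impossible, so some $q$ attains the maximum $s'$.
We have $s'>s$ and $v(q-p)>s$. Hence $\tau$ and the elements
$$u_i=(x_i-q_i)/\tau^m\qquad(i>r)$$
form an RSP of $R$, and $\min_iv(u_i)=s'-s$.
Write $v(\tau)=ed$ and $s'-s=bd$ with positive integers $d,e,b$ and $\gcd(e,b)=1$.
We blow up $(\tau,u_{r+1},\dots,u_N)$ with the weights $(e,b,\dots,b)$.

This blow-up is pulled back from the weighted blow-up of $\Spec O[u]$, so we may compute on the latter.
Choose $\tau'\in\overline L$ with $(\tau')^e=\tau$, and put $\zeta_i=u_i/(\tau')^b$.
Then $v(\tau')=d$ and $\min_iv(\zeta_i)=0$.
The center of $v$ lies in the chart $\Spec O[\tau',\zeta]^{\mu_e}$,
where $\xi\in\mu_e$ acts by $\tau'\mapsto\xi\tau'$ and $\zeta_i\mapsto\xi^{-b}\zeta_i$.
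Let $\fp$ be the center of $v$ on the regular ring $O[\tau',\zeta]$.
Some $\zeta_i$ is not in $\fp$, and $\gcd(e,b)=1$, so the quotient map is \'etale at $\fp$.
Therefore the center of $v$ on the blow-up is regular, and
$$R'=\bigl(O[\tau',\zeta]_\fp\bigr)^{\sh}.$$

Permute the coordinates so that the residues of $\zeta_{r+1},\dots,\zeta_{r'}$
form a transcendence basis of the residue field of $\fp$ over that of $O$. Put
$$O'=\bigl(O[\tau',\zeta_{r+1},\dots,\zeta_{r'}]_{(\tau')}\bigr)^{\sh}\subset R'.$$
The residue field of $O'$ is algebraically closed, so for $i>r'$ there is $\gamma_i\in O'$ with $v(\zeta_i-\gamma_i)>0$.
The ring $O'[\zeta_i:i>r']$ is ind-\'etale over $O[\tau',\zeta]$,
and the center of $v$ on it is the maximal ideal generated by $\tau'$ and the $\zeta_i-\gamma_i$.
Thus $R'$ is the strict henselization at this maximal ideal. Now put
$$m'=em+b,\qquad p'_i=q_i+(\tau')^{m'}\gamma_i\quad(i>r').$$
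Since $x_i=q_i+(\tau')^{m'}\zeta_i$ for all $i>r$, we have $x_i\in O'$ for $i\leq r'$,
and $(x_i-p'_i)/(\tau')^{m'}=\zeta_i-\gamma_i$ for $i>r'$.
So $(O',\tau',m',p')$ is a Puiseux system with ring $R'$.
Also $m'v(\tau')=s+bd=s'$, which proves (i).

Suppose $r'=r$. Then $O'=O[\tau']$ has the same residue field as $O$.
We choose the $\gamma_i$ in $O$; at least one of them is a unit.
If $e=1$, then $p'\in O^{N-r}$ and $v(y-p')>s'$, against the choice of $s'$. So $e\geq2$.
A non-trivial $\sigma$ sends $\tau'$ to $\xi\tau'$ with $1\neq\xi\in\mu_e$, and
$$\sigma p'_i-p'_i=(\xi^{m'}-1)(\tau')^{m'}\gamma_i.$$
Here $\xi^{m'}\neq1$ because $\gcd(m',e)=1$. This proves (ii).
\end{proof}

\begin{defn}
We call $R\to R'$ a \emph{Puiseux blow-up}. It is \emph{stationary} of rank $r$ if $r'=r$.
\end{defn}

Start from $R_0=\cO_{A,0}^{\sh}$ and repeat Lemma \ref{step}.
Denote the data after the $j$-th blow-up by $r_j,O_j,K_j,\tau_j,p_j,s_j$, and put $n_j=v(\tau_j)$.
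The sequences $r_j$ and $s_j$ are non-decreasing, and the positive integers $n_j$ are non-increasing.
If the $j$-th blow-up is stationary, then $n_j\leq n_{j-1}/2$.
Consequently the process reaches rank $N$, and so reaches $E$, after finitely many steps.
At most $N-1$ of the steps are not stationary.

It remains to bound the number of stationary steps. We do this through the conjugates which they create.

\begin{lem}\label{conjugates}
Suppose that the blow-ups numbered $i+1,\dots,j$ are stationary of rank $r$, where $i<j$.
Then there are a vector $q\in\overline L_r^{\,N-r}$ and $2^{j-i}$ automorphisms of $\overline L_r$ over $L_r$,
all preserving $v$, such that
$$v(y-q)\geq s_j+n_{j+1},\qquad v(\sigma q-\sigma'q)\leq s_j$$
for any two distinct $\sigma,\sigma'$ among them.
\end{lem}

\begin{proof}
Since $r<N$, there is a $(j+1)$-st blow-up.
Take $q\in O_j^{N-r}$ with $v(y-q)=s_{j+1}$. By Lemma \ref{step}(i), $s_{j+1}\geq s_j+n_{j+1}$.

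The extension $K_j/K_i$ is obtained by taking a root of $\tau_i$, and it is cyclic of degree at least $2^{j-i}$.
As $O_i$ is henselian, all automorphisms of $\overline L_r$ over $K_i$ preserve $v$.
So it is enough to show that $v(\sigma q-q)\leq s_j$ for $1\neq\sigma\in\Gal(K_j/K_i)$.
Let $l$ be the smallest index such that $\sigma$ is non-trivial on $K_l$.
Both $v(y-q)$ and $v(y-p_l)$ exceed $s_l$, hence $v(q-p_l)>s_l$.
By Lemma \ref{step}(ii), $v(\sigma p_l-p_l)=s_l$. Therefore $v(\sigma q-q)=s_l\leq s_j$.
\end{proof}

\section{Proofs of the main results}

\noindent
\textbf{Setting for the proof of Theorem \ref{main}.}
Let $\fa$ and $E$ be as in the theorem, and put $\omega=a(E;A,\fa)\geq0$.
Replace each factor $\fa_i$ by $\fa_i+\fm^l$ with $l\geq v_E(\fa_i)$.
This does not change $\omega$ and does not decrease any log discrepancy.
The factors are now pulled back from $\bA^N$ by any map $(A,0)\to(\bA^N,0)$ that is \'etale at $0$.
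Such a map identifies the strict henselizations, the divisors centered at $0$ and their log discrepancies.
So we assume that $A=\bA^N$ and that the factors of $\fa$ are trivial away from $0$.
We choose the coordinates as in Lemma \ref{bertini}. The conclusion of that lemma is unaffected by permuting them.

The following proposition is the point at which log canonicity restricts the expansion.

\begin{prop}\label{key}
Let $1\leq r\leq N-1$, $y=(x_{r+1},\dots,x_N)$ and $q\in\overline L_r^{\,N-r}$.
Let $\sigma_1,\dots,\sigma_\delta$ be automorphisms of $\overline L_r$ over $L_r$ preserving $v$,
and put $q^{(i)}=\sigma_iq$. Suppose that there are positive rational numbers $s$ and $\ell$ with
$$v(q^{(i)}-q^{(i')})<s\quad(i\neq i'),\qquad v(y-q)\geq s+\ell,\qquad \ell>\delta\omega.$$
Then $\delta\leq\binom Nr$.
\end{prop}

\begin{proof}
Choose a finite extension $K\subset\overline L_r$ of $L_r$ that contains the entries of all the $q^{(i)}$,
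and elements $\pi_s$ and $\pi_{s+\ell}$ of values $s$ and $s+\ell$.
By Remark \ref{val}(1), the valuation ring $O$ of $v|_K$ is the local ring of a prime divisor on a smooth variety.
Let $\pi$ be a uniformizer, and define $X=\Spec O[y]_{(\pi,y)}$ and $X_0$ as in Section 3.
There is a natural morphism $X\to A$.

Extend $\sigma_i$ to $\overline L_r(y)$ by fixing $y$, and let $v_i$ be the restriction of $v\circ\sigma_i^{-1}$ to $K(y)$.
This is a divisorial valuation centered at the closed point of $X$, and
\begin{equation}\label{vi}
v_i|_K=v|_K,\qquad v_i|_L=v_E,\qquad v_i(y-q^{(i)})\geq s+\ell.
\end{equation}
Choose $\varepsilon$ with $\omega/\ell<\varepsilon<1/\delta$, and put
$$\fb_i=(y-q^{(i)},\ \pi_{s+\ell}),\qquad \fc=\fa\cO_X\cdot\prod_{i=1}^\delta\fb_i^{\,\varepsilon}.$$
All factors of $\fc$ have finite colength.
We have $v(q^{(i)})=v(q)>0$, so each $\fb_i$ restricts to the maximal ideal of $X_0$.
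Thus $\fc|_{X_0}$ is obtained from $\fa|_\Lambda\cdot\fn^{\varepsilon\delta}$, where $\Lambda=(x_1=\dots=x_r=0)$,
by extending scalars to the residue field of $O$.
Log resolutions and multiplier ideals are compatible with this extension. By Lemma \ref{bertini},
$$\len\bigl(\cO_{X_0}/\cJ(X_0,\fc|_{X_0})\bigr)\leq\binom Nr.$$
By Lemma \ref{wells}, it now suffices to find $\delta$ disjoint wells.

Take the resolution $Y\to X$ so that the divisors of $v_1,\dots,v_\delta$ appear on $Y$,
and so that the ideals $\fb_i$ and $\fb_i+(\pi_s)$ all become invertible.
With the notation of Lemma \ref{wells}, put
$$u_j=\frac{v(\pi)}{m_j}\,v_{D_j},\qquad \phi(u_j)=a(u_j;X,\fc)=v(\pi)\,\frac{a_j}{m_j}.$$
Then $u_j|_K=v|_K$, and each $v_i$ is one of the $u_j$.
The Jacobian of $X\to A$ can be taken in $O$, so it has the same value for all the $u_j$.
If $u_j(\fb_i)\geq s$, then for $i'\neq i$ we have
\begin{equation}\label{others}
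u_j(\fb_{i'})=v(q^{(i)}-q^{(i')})<s.
\end{equation}
By (\ref{jac}), there are therefore constants $\kappa_i$, independent of $j$, such that
\begin{equation}\label{phi}
\phi(u_j)=a(u_j|_L;A,\fa)-\varepsilon\,u_j(\fb_i)+\kappa_i\qquad\text{whenever }u_j(\fb_i)\geq s.
\end{equation}
The first term on the right is non-negative, because $u_j|_L$ is centered at $0$.

Put $T_i=\{j:u_j(\fb_i)>s\}$. These sets are pairwise disjoint by (\ref{others}).
The index of $v_i$ belongs to $T_i$, and (\ref{vi}) and (\ref{phi}) give
\begin{equation}\label{deep}
\phi(v_i)=\omega-\varepsilon(s+\ell)+\kappa_i<\kappa_i-\varepsilon s.
\end{equation}
Let $Q$ be a point of $D_j$ with $j\in T_i$.
The principal ideal $(\fb_i+(\pi_s))\cO_{Y,Q}$ equals one of its two summands.
It cannot equal $\fb_i\cO_{Y,Q}$, since $u_j(\fb_i)>s$. So $\fb_i\cO_{Y,Q}\subset\pi_s\cO_{Y,Q}$.
It follows that $Q\notin G$, and that $u_l(\fb_i)\geq s$ for every $D_l$ through $Q$.
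If such an $l$ is not in $T_i$, then $u_l(\fb_i)=s$, and by (\ref{phi}) and (\ref{deep})
$$\phi(u_l)\geq\kappa_i-\varepsilon s>\phi(v_i).$$
Hence the set of $j\in T_i$ at which $\phi(u_j)$ is smallest is a well.
This gives $\delta$ disjoint wells.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Consider the sequence of Puiseux blow-ups of Section 4.
For $N\geq3$ and all $r$ we have $\binom Nr+1\leq2^{N-1}$; this is clear for $N=3$ and follows by induction.
Put $B=2^{N-1}\omega$. Call a stationary step $j$ \emph{early} if $n_{j+1}>B$, and \emph{late} otherwise.

Fix $r$ with $1\leq r\leq N-1$.
The early steps of rank $r$, if there are any, are consecutive, say $i+1,\dots,j$. We claim that
\begin{equation}\label{early}
2^{j-i}\leq\binom Nr.
\end{equation}
Otherwise we take $\delta=\binom Nr+1$ of the automorphisms given by Lemma \ref{conjugates}.
Since $n_{j+1}>\delta\omega$, the numbers $s=s_j+\eta$ and $\ell=n_{j+1}-\eta$
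satisfy the hypotheses of Proposition \ref{key} for a small rational $\eta>0$.
This gives $\delta\leq\binom Nr$, a contradiction.
By (\ref{early}) there are at most $N-2$ early steps of each rank, and at most $(N-1)(N-2)$ in all.

Suppose that there is a late step, and let $j_0$ be the first one. Then $1\leq n_{j_0+1}\leq B$.
Every stationary step $j\geq j_0+2$ satisfies $n_j\leq n_{j-1}/2$, so there are at most $\lfloor\log_2B\rfloor$ of these.
Thus in all cases the number of late steps is at most
$$2+(N-1)+\lfloor\log_2\max\{1,\omega\}\rfloor.$$
Finally, at most $N-1$ steps are not stationary. The three bounds add up to
$$N^2-N+2+\lfloor\log_2\max\{1,\omega\}\rfloor.\qedhere$$
\end{proof}

For $N\geq3$ we have $\lfloor\log_2N\rfloor\leq N-2$.
So the bound in Theorem \ref{main} is at most $N^2$ whenever $a(E;A,\fa)\leq N$.

\begin{proof}[Proof of Corollary \ref{uniform}]
If some $\fa$ with $\mld(0;A,\fa)\geq0$ satisfies $a(E;A,\fa)\leq N$, take $F=E$.
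Otherwise take for $F$ the exceptional divisor of the ordinary blow-up of $0$, which always has $a(F;A,\fa)\leq N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{compute}]
If $\mld(0;A,\fa)\geq0$, every divisor computing it has log discrepancy at most $N$, and Theorem \ref{main} applies.
Suppose $\mld(0;A,\fa)=-\infty$.
Adding a high power of $\fm$ to each factor, we get an $\bR$-ideal $\fa'$ which is trivial away from $0$
and still has minimal log discrepancy $-\infty$.
Its log canonical threshold $t$ satisfies $0<t<1$, and is computed by a divisor $F$ centered at $0$.
Then $F$ computes $\mld(0;A,(\fa')^t)=0$, so it is obtained by at most $N^2$ weighted blow-ups.
Moreover $a(F;A,\fa)\leq a(F;A,\fa')<0$.
\end{proof}

\begin{rem}
The conjectured number $N-1$ is exactly our bound for the steps that are not stationary.
If $x_1$ is chosen with $v(x_1)=v_E(\fm)$, there are at most $\log_2v_E(\fm)$ stationary steps.
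In particular, $N-1$ weighted blow-ups suffice when $v_E(\fm)=1$.
The quadratic term in Theorem \ref{main} comes from applying (\ref{early}) to each rank separately.
We do not know an estimate that treats all ranks at once and gives a linear bound.
\end{rem}

We end with the lower bound. The valuations we use, and the formula for their log discrepancies,
are classical; see \cite{Doc}.

\begin{proof}[Proof of Theorem \ref{lower}]
Let $A$ be the space of $n\times n$ matrices $x=(x_{ab})$. Write $x=UDW$, where
$U$ is lower unipotent, $W$ is upper unipotent and $D=\operatorname{diag}(d_1,\dots,d_n)$.
This defines a birational morphism $A^\dagger\to A$ from the affine space of triples $(U,D,W)$,
with Jacobian $\pm\prod_id_i^{2(n-i)}$.
For positive integers $\mu_1\leq\dots\leq\mu_n$, let $v_\mu$ be the monomial valuation on $A^\dagger$
which gives weight $\mu_i$ to $d_i$ and weight $0$ to the entries of $U$ and $W$.
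Put $\lambda_i=(4N)^{i-1}$. As $\lambda_1=1$, we have $v_\lambda=v_E$ for a prime divisor $E$ centered at $0$.

\medskip\noindent
\textbf{Step 1. A pair computed only by $E$.}
Let $u$ be the valuation of a prime divisor centered at $0$.
Let $\mu_1\leq\dots\leq\mu_n$ be the values of the elementary divisors of $x$ over the valuation ring of $u$.
For the ideal $I_j$ of $j\times j$ minors we have $u(I_j)=\mu_1+\dots+\mu_j$.
Apply Gaussian elimination with pivots of smallest value.
It shows that, after permuting rows and columns, $u$ has a center on $A^\dagger$ and $u(d_i)=\mu_i$.
By (\ref{jac}) and the log canonicity of $(A^\dagger,d_1\cdots d_n=0)$,
\begin{equation}\label{det}
a(u;A)\geq\sum_i(2n-2i+1)\mu_i=2u(I_1)+\dots+2u(I_{n-1})+u(I_n).
\end{equation}
Equality holds exactly when $u$ is $v_\mu$ in the permuted coordinates.
So for a given $\mu$, the valuations with equality form a finite set, transitively permuted by row and column permutations.
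The group $GL_n(k)\times GL_n(k)$ acts on this set and has no proper subgroup of finite index.
Hence the set is $\{v_\mu\}$.

Put $\nu_j=v_E(I_j)$, $\nu=\nu_1\cdots\nu_n$, and
$$\fa=\Bigl(\sum_jI_j^{\nu/\nu_j}\Bigr)^{(k_E+1)/\nu}.$$
Then $u(\fa)=(k_E+1)\min_j u(I_j)/\nu_j$, and $k_E+1=2\nu_1+\dots+2\nu_{n-1}+\nu_n$.
By (\ref{det}) we get $a(u;A,\fa)\geq0$.
Equality holds exactly when $u=v_\mu$ with $\mu$ proportional to $\lambda$, that is, when $u=v_E$.
So $\mld(0;A,\fa)=0$, and $E$ is the only divisor computing it.

\medskip\noindent
\textbf{Step 2. Values of regular parameters.}
Let $R_0\to\dots\to R_M=V$ be any chain of weighted blow-ups along $E$.
Each $R_j$ is the strict henselization of a local ring of a smooth $N$-fold.
Let $J_j\in R_j$ be the Jacobian of $\Spec R_j\to A$. We claim:
\begin{equation}\label{param}
\text{if }\lambda_l>3v(J_j),\text{ then }v(z)\leq\lambda_l\text{ for every member $z$ of an RSP of }R_j.
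\end{equation}

Let $\mathbf e_{ab}$ be the matrix units. Define derivations $\theta_{ab}$ of $L$, extended to $\overline L$, by
$$\theta_{ab}U=U\mathbf e_{ab}\ \ (a>b),\qquad
\theta_{ab}W=\mathbf e_{ab}W\ \ (a<b),\qquad
\theta_{aa}D=D\mathbf e_{aa},$$
where in each case the other two factors are annihilated.
They preserve the valuation ring of $E$ and its maximal ideal, so $v(\theta_{ab}g)\geq v(g)$ for all $g\in V$.
The derivations $\xi_{ab}=\theta_{ab}/d_{\min\{a,b\}}$ satisfy $\xi_{ab}x=U\mathbf e_{ab}W$.
Hence they span the same $V$-module as the partial derivatives $\partial_\alpha$ with respect to the entries $x_\alpha$ of $x$.

Suppose that $v(z)>\lambda_l$. We show that $v(\xi_{ab}z)>0$ for all $a$ and $b$.
If $\min\{a,b\}\leq l$, then $v(\xi_{ab}z)\geq v(z)-\lambda_l>0$.
If $a,b>l$, then $\theta_{al}\theta_{lb}x=d_lU\mathbf e_{ab}W$, and the chain rule gives
$$\theta_{al}\theta_{lb}z=d_l\,\xi_{ab}z+\sum_{\alpha,\beta}(\theta_{al}x_\alpha)(\theta_{lb}x_\beta)\,\partial_\alpha\partial_\beta z.$$
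By Cramer's rule $J_j\partial_\alpha$ maps $R_j$ to itself, so $\partial_\alpha\partial_\beta z\in J_j^{-3}R_j$.
The sum therefore has value at least $2\lambda_l-3v(J_j)>\lambda_l$.
The left-hand side has value at least $v(z)>\lambda_l$. So again $v(\xi_{ab}z)>0$.

It follows that $v(\partial_\alpha z)>0$ for all $\alpha$.
But $z$ is a regular parameter, so some derivation $\xi$ of $R_j$ has
$1=\xi z=\sum_\alpha\xi(x_\alpha)\partial_\alpha z$, with $\xi(x_\alpha)\in R_j$.
This contradiction proves (\ref{param}).

\medskip\noindent
\textbf{Step 3. Conclusion.}
Suppose that $R_j\to R_{j+1}$ is given by an RSP $(z_i)$ and weights $(w_i)$.
Let $t\in R_{j+1}$ define the exceptional divisor.
Then $t^{w_i}$ divides $z_i$, and $J_{j+1}$ is a unit times $J_j\,t^{\sum w_i-1}$. Hence
$$v(J_{j+1})\leq v(J_j)+\sum_iv(z_i).$$
Starting from $v(J_0)=0$ and using (\ref{param}) with $l=j+1$, we obtain by induction
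$$v(J_j)\leq N(\lambda_1+\dots+\lambda_j)<\lambda_{j+1}/3\qquad(0\leq j\leq\min\{M,n-1\}).$$
On the other hand $v(J_M)=k_E\geq\lambda_n$. Therefore $M\geq n$.
\end{proof}

\end{document}
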